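\documentclass[12pt]{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\CP}{\mathbf{CP}_{\cN}(\cM)}

\begin{document}
\title[The Entropy Formula for Bimodule Channels]{A Short Proof of the Entropy Formula for Bimodule Quantum Channels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Zhao's theorem that the Pimsner-Popa entropy of two completely positive bimodule maps is at most the relative entropy of their Fourier multipliers, with equality in the presence of a downward Jones basic construction.
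The equality is derived from one Temperley-Lieb relation and averaging in Hilbert space, without the theory of the canonical shift or the relative Dixmier property.
The argument allows arbitrary centers, where the original proof needs a correction.
It also gives equality for all comparable pairs of maps on a larger class of finite dimensional inclusions.
\end{abstract}
\maketitle

\section{Introduction}

Umegaki \cite{Ume62} defined the relative entropy of two densities in a tracial von Neumann algebra, and Connes and St{\o}rmer \cite{CS75} introduced a counterpart for two subalgebras.
Pimsner and Popa \cite{PP86} computed the latter for a subfactor $\cN\subset\cM$ in terms of the Jones index \cite{Jon83} and the relative commutant.
Zhao \cite{Zha23} read their entropy as a comparison of the identity map with the conditional expectation, and extended it to an entropy $H(\Phi|\Psi)$ of two completely positive $\cN$-bimodule maps on $\cM$.
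Such a map is encoded by its Fourier multiplier $\widehat{\Phi}\in\cM'\cap\cM_2$; see also \cite{HJLW24,WZ25}.

The main theorem of \cite{Zha23} (Theorems 3.11 and 4.3 there) concerns a finite inclusion of finite von Neumann algebras and maps such that $c\Psi-\Phi$ is completely positive for some $c>0$.
It states that
\begin{equation}\label{eqn:main}
H(\Phi|\Psi)\leq \delta D_{\tau_{2}}\big(\Delta^{1/2}\widehat{\Phi}\Delta^{1/2}\,\big\|\,\Delta^{1/2}\widehat{\Psi}\Delta^{1/2}\big),
\end{equation}
and that equality holds if the inclusion admits a downward Jones basic construction.
Here $\delta^2$ is the index, $\tau_2$ is the canonical trace of $\cM_2$, and $\Delta$ is the density of the natural vector state on $\cM'\cap\cM_2$.
We prove both assertions under the same hypotheses.

The inequality is one application of data processing, and we keep Zhao's argument for it.
The work lies in the equality.
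Its proof in \cite{Zha23}, the only one we know, identifies $\cM_2$ with a two-step basic construction \cite{PP88}, inverts the canonical shift through a formula of Bisch \cite{Bis97}, and establishes five identities linking the shift, the Jones projection and the modular conjugations.
A partition of unity is then obtained from Popa's relative Dixmier theorem \cite{Pop99}.

We replace these steps by two observations.
The first is that, in the supremum defining $H(\Phi|\Psi)$, a partition need only sum to $1$ after taking the expectation onto $\cN'\cap\cM$.
The second is that the relation $ee_{\cN}e=\lambda e$ for the downward Jones projection $e$ makes the entropy a linear function on the positive part of the corner $e\cM e$.
The equality follows by choosing a positive element of this corner whose center-valued trace is close to $1$.
Beyond the elementary properties of the basic construction, this uses only functional calculus and the existence of a vector of least norm in a closed convex set.

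Two of the ideas come from earlier work.
Bounding entropy from below by averaging over unitaries of $\cN$ in the trace norm $\|\cdot\|_2$ goes back to \cite[Section 4]{PP86}, where it is applied to projections and to $H(\cM|\cN)$.
The element that we average is the one chosen in \cite{Zha23}, up to a central factor.
This factor matters: an identity used in the original proof can fail when $\cM$ has a nontrivial center (Remark \ref{rmk:center}), and our proof shows that the theorem is true there too.

Section 2 fixes the notation and verifies the basic formulas.
Section 3 contains the upper bound and the first observation.
Section 4 contains the second observation, the equality, and a finite dimensional extension.
For completeness, Section 5 identifies the right side of \eqref{eqn:main} with the Araki relative entropy of the two maps.

\section{Preliminaries}

This section sets up the objects appearing in \eqref{eqn:main}.
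Its contents are known, and we include the short verifications so that no result of \cite{Zha23} has to be assumed.

\subsection{Conditional expectations}
Throughout, $\cM$ is a von Neumann algebra with a faithful normal tracial state $\tau$, and $\|x\|_2=\tau(x^*x)^{1/2}$.
We write $E_{\mathcal{B}}$ for the $\tau$-preserving expectation onto a unital von Neumann subalgebra $\mathcal{B}$.
For $x\in\cM$,
\begin{equation}\label{eqn:hull}
E_{\mathcal{B}'\cap\cM}(x)\in\overline{\operatorname{conv}}^{\,\|\cdot\|_2}\{uxu^*: u\in\mathcal{B}\text{ unitary}\}.
\end{equation}
Indeed, the element of least $\|\cdot\|_2$-norm in this bounded subset of $\cM$ is unique, so it commutes with $\mathcal{B}$, and $E_{\mathcal{B}'\cap\cM}$ is constant on the set.
Consequently, a normal functional $f$ on $\cM$ that is invariant under conjugation by the unitaries of $\mathcal{B}$ satisfies $f=f\circ E_{\mathcal{B}'\cap\cM}$.
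In particular, a normal tracial functional takes the same value at $x$ and at its center-valued trace $x^\natural=E_{Z(\cM)}(x)$.

\subsection{Jones basic construction}
Let $\cN\subset\cM$ be a \textbf{finite inclusion}: there are finitely many $\eta_j\in\cM$ with $x=\sum_j\eta_jE_{\cN}(\eta_j^*x)$ for all $x\in\cM$.
Put $\delta^2=\sum_j\tau(\eta_j^*\eta_j)$, and let $\Omega\in L^2(\cM)$ be the trace vector.

We realize $\cM_2$ as the commutant of the right action of $\cM$ on $\cH=L^2(\cM)\otimes_{\cN}L^2(\cM)$.
The algebra $\cM$ and the Jones projection $e_{\cN}$ act on the first factor.
We abbreviate
\[
\cR=\cN'\cap\cM,\qquad \cP=\cM'\cap\cM_2 .
\]
The isometry $v:L^2(\cM)\to\cH$, $v(y\Omega)=\Omega\otimes_{\cN}y\Omega$, is an $\cN$-$\cM$ bimodule map.
Thus $v^*\cM_2v\subset\cM$, and we have $vv^*=e_{\cN}$ and $v^*xv=E_{\cN}(x)$ for $x\in\cM$.
For $X\in\cM_2$ set
\[
\omega(X)=\tau(v^*Xv),\qquad \tau_2(X)=\delta^{-2}\sum_j\omega(\eta_j^*X\eta_j).
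\]
Then $\omega$ is the vector state of $\Omega\otimes_{\cN}\Omega$, and $\tau_2$ is the canonical faithful normal tracial state of $\cM_2$.
Since $\omega(aX)=\omega(Xa)$ for $a\in\cN$, and $\sum_jE_{\cN}(\eta_j)\eta_j^*=1$,
\begin{equation}\label{eqn:omega}
\delta^2\tau_2(Xe_{\cN})=\sum_j\omega\big(\eta_j^*XE_{\cN}(\eta_j)\big)=\omega(X).
\end{equation}

For $a\in\cR$, define $\tilde a\in\cP$ by $\tilde a(x\Omega\otimes_{\cN}y\Omega)=xa\Omega\otimes_{\cN}y\Omega$.
The map $a\mapsto\tilde a$ is a unital $*$-antihomomorphism, and $\tilde av=av$.
In particular $\omega(x\tilde a)=\tau(xa)$ for $x\in\cM$.

\begin{lemma}\label{lem:Delta}
The element $\Delta_0=\delta^{-2}E_{\cR}(\sum_j\eta_j^*\eta_j)$ is invertible.
With $\Delta=(\widetilde{\Delta_0})^{-1}\in\cP$ and $d=\Delta_0^{-1/2}\in\cR$, we have
\[
\Delta^{1/2}v=dv,\qquad \omega(A)=\tau_2(\Delta A)\quad(A\in\cP).
\]
\end{lemma}
\begin{proof}
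For $A\in\cP$, the functional $x\mapsto\omega(xA)$ on $\cM$ is invariant under conjugation by the unitaries of $\cN$.
Hence
\[
\tau_2(A)=\delta^{-2}\omega\Big(\sum_j\eta_j^*\eta_jA\Big)=\omega(\Delta_0A)=\omega(A\widetilde{\Delta_0}).
\]
By \eqref{eqn:omega} we have $\omega\leq\delta^2\tau_2$.
Taking $A=\tilde a$ with $a\in\cR_+$ gives $\tau(a)\leq\delta^2\tau(\Delta_0a)$, so $\Delta_0\geq\delta^{-2}$.
Now replace $A$ by $A\Delta$ in the display, and note that $\Delta^{1/2}=\tilde d$.
\end{proof}

The second identity determines $\Delta$, so this is the operator used in \cite{Zha23}.

\subsection{Completely positive bimodule maps}
Let $\CP$ be the set of completely positive $\cN$-bimodule maps on $\cM$.
The \textbf{Fourier multiplier} of $\Phi\in\CP$ is the operator
\[
\widehat{\Phi}=\delta^{-1}\sum_{i,j}\eta_iv\,\Phi(\eta_i^*\eta_j)\,v^*\eta_j^*\in\cM_2,
\]
which is positive because $\Phi$ is completely positive.
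For $x,y\in\cM$,
\begin{equation}\label{eqn:multiplier}
\delta v^*x\widehat{\Phi}yv=\sum_{i,j}E_{\cN}(x\eta_i)\Phi(\eta_i^*\eta_j)E_{\cN}(\eta_j^*y)=\Phi(xy).
\end{equation}
As $\cM vL^2(\cM)$ is total in $\cH$, this shows that $\widehat{\Phi}\in\cP$.
Also $\widehat{\Phi}(\Omega\otimes_{\cN}\Omega)=\delta^{-1}\sum_i\eta_i\Omega\otimes_{\cN}\Phi(\eta_i^*)\Omega$, so the definition agrees with that of \cite{Zha23}.

We write $\Phi\preccurlyeq\Psi$ if $c\Psi-\Phi$ is completely positive for some $c>0$.
In that case $\widehat{\Phi}\leq c\widehat{\Psi}$.

\subsection{Relative entropy}
Let $a,b$ be positive operators with $a\leq cb$ for some $c>0$.
Then $a=wb^{1/2}$ for some $w$ in the von Neumann algebra generated by $a$ and $b$.
Hence $a\log(b+t)=wb^{1/2}\log(b+t)$ has a norm limit as $t\downarrow0$, which we denote by $a\log b$.
For a faithful normal finite trace $\operatorname{tr}$, put
\[
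K(a,b)=a\log a-a\log b,\qquad D_{\operatorname{tr}}(a\|b)=\operatorname{tr}(K(a,b)).
\]
If $\pi$ is a $*$-homomorphism, unital or not, and $x\geq0$ commutes with $a$ and $b$, then
\begin{equation}\label{eqn:K}
K(\pi(a),\pi(b))=\pi(K(a,b)),\qquad K(xa,xb)=xK(a,b).
\end{equation}
Both follow from functional calculus.
For the second, $xa\log(xb)=ax\log x+xa\log b$, and the term $ax\log x$ cancels against the same term in $xa\log(xa)$.

For the upper bound only, we need the \textbf{data processing inequality}: if $T:(\mathcal{A},\operatorname{tr})\to(\mathcal{B},\operatorname{tr}')$ is normal and completely positive, and $\operatorname{tr}'\circ\, T=\operatorname{tr}$, then
\[
D_{\operatorname{tr}'}(T(a)\|T(b))\leq D_{\operatorname{tr}}(a\|b).
\]
This is Uhlmann's monotonicity theorem \cite{Uhl77}, \cite[Chapter 5]{OP93}, applied to the unital adjoint of $T$.

\section{Bounds for the Pimsner-Popa Entropy}

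Here we bound the entropy from both sides for an arbitrary finite inclusion.
From now on, fix $\Phi\preccurlyeq\Psi$ in $\CP$ and set
\[
F(x)=D_\tau(\Phi(x)\|\Psi(x))\quad(x\in\cM_+),\qquad H(\Phi|\Psi)=\sup\sum_iF(x_i).
\]
The supremum runs over partitions of unity, that is, finite families in $\cM_+$ with sum $1$.
Put
\[
\rho=\delta\Delta^{1/2}\widehat{\Phi}\Delta^{1/2},\qquad\sigma=\delta\Delta^{1/2}\widehat{\Psi}\Delta^{1/2}.
\]
These lie in $\cP_+$ and satisfy $\rho\leq c\sigma$.
By \eqref{eqn:K}, the right side of \eqref{eqn:main} is $D_{\tau_2}(\rho\|\sigma)$.

\begin{theorem}\label{thm:upper}
For every finite inclusion $\cN\subset\cM$ and all $\Phi\preccurlyeq\Psi$ in $\CP$, we have $H(\Phi|\Psi)\leq D_{\tau_2}(\rho\|\sigma)$.
\end{theorem}
\begin{proof}
We follow \cite{Zha23}.
Given a partition of unity $x_1,\dots,x_n$, define
\[
T:\cP\to\cM^{\oplus n},\qquad T(A)=\big(v^*x_i\Delta^{-1/2}A\Delta^{-1/2}v\big)_{i}.
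\]
This normal map is completely positive because each $x_i$ commutes with $\cP$.
The traces of the components of $T(A)$ add up to $\omega(\Delta^{-1/2}A\Delta^{-1/2})=\tau_2(A)$.
By \eqref{eqn:multiplier}, $T(\rho)=(\Phi(x_i))_i$ and $T(\sigma)=(\Psi(x_i))_i$.
Data processing gives $\sum_iF(x_i)\leq D_{\tau_2}(\rho\|\sigma)$.
\end{proof}

The lower bound uses two properties of $F$.
First, by \eqref{eqn:K} and the bimodule property,
\begin{equation}\label{eqn:invariance}
F(t\,uxu^*)=tF(x)\qquad(t\geq0,\ u\in\cN\text{ unitary}).
\end{equation}
Second, $F$ is $\|\cdot\|_2$-lower semicontinuous on norm bounded subsets of $\cM_+$.
To see this, write
\[
F(x)=\sup_{t>0}\tau\big(\Phi(x)\log\Phi(x)-\Phi(x)\log(\Psi(x)+t)\big).
\]
The map $\Phi(x)=\sum_j\Phi(\eta_j)E_{\cN}(\eta_j^*x)$ is $\|\cdot\|_2$-continuous, and so is $\Psi$.
By polynomial approximation, each function under the supremum is $\|\cdot\|_2$-continuous on bounded sets.

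\begin{proposition}\label{prop:average}
If $y_1,\dots,y_m\in\cM_+$ satisfy $\sum_iE_{\cR}(y_i)=1$, then
\[
H(\Phi|\Psi)\geq\sum_iF(y_i).
\]
\end{proposition}
\begin{proof}
Let $\epsilon>0$.
By \eqref{eqn:hull} there is a finite convex combination $s=\sum_kp_ku_k(\sum_iy_i)u_k^*$, with unitaries $u_k\in\cN$, such that $\|s-1\|_2<\epsilon$.
By functional calculus, define
\[
g=\max(s,1)^{-1/2},\qquad r=1-gsg=(1-s)_+.
\]
Both $1-g$ and $r$ are positive contractions dominated by $|s-1|$, so they have $\|\cdot\|_2$-norm less than $\epsilon$.
The elements $p_k\,gu_ky_iu_k^*g$, together with $r$, form a partition of unity.
With $g_k=u_k^*gu_k$, Equation \eqref{eqn:invariance} gives
\[
H(\Phi|\Psi)\geq F(r)+\sum_kp_k\sum_iF(g_ky_ig_k).
\]
We have $\|g_ky_ig_k\|\leq\|y_i\|$ and $\|g_ky_ig_k-y_i\|_2\leq2\epsilon\|y_i\|$, uniformly in $k$.
Let $\epsilon\to0$ and use lower semicontinuity at the points $0,y_1,\dots,y_m$.
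\end{proof}

\section{Equality for a Downward Jones Basic Construction}

We now find elements for which the two bounds of Section 3 meet.

The inclusion admits a \textbf{downward Jones basic construction} if $\cN\subset\cM$ can be identified with the basic construction of some $\cN_{-1}\subset\cN$ in such a way that $\tau$ is the normalized canonical trace.
Let $e\in\cM$ be the corresponding Jones projection.
Then $\cN e\cN$ spans a weakly dense subspace of $\cM$, so $e$ has central support $1$.
Moreover $eae=eE_{\cN_{-1}}(a)$ for $a\in\cN$, and $E_{\cN}(e)=\lambda$ for a scalar $\lambda>0$.
It follows that $e\cN\Omega$ is dense in $eL^2(\cM)$, and that $ee_{\cN}(ea\Omega)=\lambda ea\Omega$ for $a\in\cN$.
This is the Temperley-Lieb relation
\begin{equation}\label{eqn:TL}
ee_{\cN}e=\lambda e.
\end{equation}
The algebra $\cN_{-1}$ plays no further part in the proof.

\begin{lemma}\label{lem:corner}
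Let $e\in\cM$ be any projection satisfying \eqref{eqn:TL} for some $\lambda>0$.
For $x\in(e\cM e)_+$, the element $y=(\lambda\delta^2)^{-1}dxd$ satisfies
\[
E_{\cR}(y)=x^\natural,\qquad F(y)=\tau_2\big(x^\natural K(\rho,\sigma)\big).
\]
\end{lemma}
\begin{proof}
Let $A\in\cP$.
Then $xA\in e\cM_2e$, and $\tau_2(\,\cdot\,A)$ is a normal tracial functional on $\cM$.
So \eqref{eqn:omega} and \eqref{eqn:TL} give
\begin{equation}\label{eqn:corner trace}
\omega(xA)=\delta^2\tau_2(xA\,ee_{\cN}e)=\lambda\delta^2\tau_2(xA)=\lambda\delta^2\tau_2(x^\natural A).
\end{equation}
Since $dv=\Delta^{1/2}v$ and $\cM$ commutes with $\cP$, we also have
\begin{equation}\label{eqn:move d}
v^*(dxd)Av=(dv)^*xA(dv)=v^*x\Delta^{1/2}A\Delta^{1/2}v.
\end{equation}
As $x^\natural$ is central in $\cP$, the two equations combine to
\[
\omega(yA)=\tau_2(x^\natural\Delta^{1/2}A\Delta^{1/2})=\omega(x^\natural A).
\]
For $A=\tilde a$ with $a\in\cR$, this reads $\tau(ya)=\tau(x^\natural a)$.
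Hence $E_{\cR}(y)=x^\natural$.

Next, $\pi(X)=\lambda^{-1}v^*Xv$ is a $*$-homomorphism from $e\cM_2e$ to $\cM$, because
\[
\pi(X)\pi(Y)=\lambda^{-2}v^*X\,ee_{\cN}e\,Yv=\pi(XY).
\]
By \eqref{eqn:multiplier} and \eqref{eqn:move d}, $\Phi(dxd)=\pi(\lambda x\rho)$ and $\Psi(dxd)=\pi(\lambda x\sigma)$.
Therefore \eqref{eqn:K} yields
\[
F(dxd)=\tau\big(\pi(\lambda xK(\rho,\sigma))\big)=\omega\big(xK(\rho,\sigma)\big).
\]
Apply \eqref{eqn:corner trace} with $A=K(\rho,\sigma)$ and divide by $\lambda\delta^2$.
\end{proof}

\begin{theorem}\label{thm:equality}
If the finite inclusion $\cN\subset\cM$ admits a downward Jones basic construction, then for all $\Phi\preccurlyeq\Psi$ in $\CP$,
\[
H(\Phi|\Psi)=\delta D_{\tau_2}\big(\Delta^{1/2}\widehat{\Phi}\Delta^{1/2}\,\big\|\,\Delta^{1/2}\widehat{\Psi}\Delta^{1/2}\big).
\]
\end{theorem}
\begin{proof}
For $t>0$ put $x_t=(e^\natural+t)^{-1}e$ and $z_t=x_t^\natural=(e^\natural+t)^{-1}e^\natural$.
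The support of $e^\natural$ is the central support of $e$, so $z_t\uparrow1$ as $t\downarrow0$.
Let $y_t$ be the element attached to $x_t$ by Lemma \ref{lem:corner}.
Then $E_{\cR}(y_t)=z_t$, and Proposition \ref{prop:average} applies to the pair $y_t$, $1-z_t$:
\[
H(\Phi|\Psi)\geq\tau_2\big(z_tK(\rho,\sigma)\big)+F(1-z_t).
\]
As $t\downarrow0$, the first term tends to $D_{\tau_2}(\rho\|\sigma)$, and the second has lower limit at least $F(0)=0$.
Theorem \ref{thm:upper} supplies the reverse inequality.
\end{proof}

The main theorem is now proved, and the rest of the paper consists of complements.

\begin{remark}\label{rmk:center}
If $\cM$ is a factor, then $e^\natural=\lambda$, and \eqref{eqn:corner trace} with $x=e$, $A=1$ gives $\lambda=\delta^{-2}$.
Lemma \ref{lem:corner} and Theorem \ref{thm:equality} then give
\[
\delta^2E_{\cR}(e)=\Delta_0,\qquad H(\Phi|\Psi)=\delta^2F(ded).
\]
These correspond to Corollary 4.2(2) and Theorem 4.4 of \cite{Zha23}.
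They are stated there for arbitrary centers, and the first is used to construct the partition of unity.
In that generality both can fail.

Let $\cN=M_3(\mathbb{C})$, let $p\in\cN$ be a projection of rank one, and let $\cN_{-1}=\{p\}'\cap\cN$.
The basic construction is $\cM=\cN\oplus\cN$, with equal weights on the summands, $\cN$ embedded diagonally, and $e=p\oplus(1-p)$.
The unitaries $1\oplus(\pm1)$ form a basis, so $\delta^2=2$ and $\Delta_0=1$.
However, $\cR=Z(\cM)$ and $\delta^2E_{\cR}(e)=\frac23\oplus\frac43$.
For $\Phi(x)=(1\oplus0)x$ and $\Psi=2\Phi$, we get $H(\Phi|\Psi)=-\frac12\log2$, while $\delta^2F(e)=-\frac13\log2$.
This is why we divide $e$ by its center-valued trace.
\end{remark}

Lemma \ref{lem:corner} can also be used on one central summand at a time.

\begin{proposition}\label{prop:finite}
Let $\cN=\bigoplus_kM_{n_k}(\mathbb{C})\subset\cM=\bigoplus_lM_{m_l}(\mathbb{C})$ be finite dimensional, with inclusion matrix $(a_{kl})$ and any faithful tracial state.
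If $a_{kl}\leq n_k$ for all $k,l$, then equality holds in \eqref{eqn:main} for all $\Phi\preccurlyeq\Psi$ in $\CP$.
\end{proposition}
\begin{proof}
Let $s_k$ be the trace of a minimal projection in the $k$th summand of $\cN$, and let $\varepsilon_i$ denote standard basis vectors.
Fix $l$, and let $e_l$ be the rank one projection onto
\[
\psi=\bigoplus_k\sqrt{s_k}\sum_{i=1}^{a_{kl}}\varepsilon_i\otimes\varepsilon_i\ \in\ \bigoplus_k\mathbb{C}^{n_k}\otimes\mathbb{C}^{a_{kl}}=\mathbb{C}^{m_l}.
\]
This vector is cyclic for $\cN$, so $e_l\cM=e_l\cN$.
Let $q\in\cN$ project onto the first $a_{kl}$ coordinates in the $k$th summand, for every $k$.
Then $e_lq=e_l$, and $\langle b\psi,\psi\rangle=\tau(bq)$ for $b\in\cN$.
Hence $E_{\cN}(e_l)=\lambda_lq$ for some $\lambda_l>0$.
It follows that $e_lE_{\cN}(e_lb)=\lambda_le_lb$ for $b\in\cN$, which is \eqref{eqn:TL} for $e_l$.

The center-valued trace of $m_le_l$ is the unit $f_l$ of the $l$th summand of $\cM$.
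Lemma \ref{lem:corner} provides $y_l\geq0$ with $E_{\cR}(y_l)=f_l$ and $F(y_l)=\tau_2(f_lK(\rho,\sigma))$.
Now apply Proposition \ref{prop:average} to the family $(y_l)_l$, and use Theorem \ref{thm:upper}.
\end{proof}

For the pair $(\mathrm{id},E_{\cN})$, this is contained in \cite[Proposition 4.5]{Zha23}, where the condition $a_{kl}\leq n_k$ is also shown to be necessary.

\section{Araki Relative Entropy}

We finish with a direct verification of \cite[Theorem 6.4]{Zha23}, which expresses the right side of \eqref{eqn:main} through Araki's relative entropy \cite{Ara77}.

Let $\cH^\Psi$ be the $\cM$-$\cM$ bimodule generated by a vector $\Omega_\Psi$ with $\langle x\Omega_\Psi y,\Omega_\Psi\rangle=\tau(\Psi(x)y)$, and let $\mathcal{E}$ be its algebra of bimodule endomorphisms.
The derivative of $\Phi$ with respect to $\Psi$ is the unique $h\in\mathcal{E}_+$ with $\langle hx\Omega_\Psi y,\Omega_\Psi\rangle=\tau(\Phi(x)y)$.
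In the standard form of $\mathcal{E}$, with conjugation $J$, let $\zeta$ be the positive vector representing the vector functional of $\Omega_\Psi$.
Zhao defines $S_\tau(\Phi,\Psi)$ as the Araki relative entropy of $\langle\,\cdot\,\zeta,Jh\zeta\rangle$ with respect to $\langle\,\cdot\,\zeta,\zeta\rangle$.

\begin{proposition}
For every finite inclusion and all $\Phi\preccurlyeq\Psi$ in $\CP$, we have $S_\tau(\Phi,\Psi)=D_{\tau_2}(\rho\|\sigma)$.
\end{proposition}
\begin{proof}
Let $k=(\delta\widehat{\Psi})^{1/2}$, with support $q$.
By \eqref{eqn:multiplier} we may take $\cH^\Psi=q\cH$ and $\Omega_\Psi=kv\Omega$.
Then $\mathcal{E}=q\cP q$ and $khk=\delta\widehat{\Phi}$.
Let $b=\Delta^{1/2}k$ have polar decomposition $w|b|$, so that $w^*w=q$.
By Lemma \ref{lem:Delta}, $\zeta=|b|$ in $L^2(\mathcal{E},\tau_2)$.
The two functionals therefore have densities $|b|h|b|$ and $|b|^2$, and $S_\tau(\Phi,\Psi)=\tau_2(K(|b|h|b|,|b|^2))$.
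The trace-preserving $*$-homomorphism $X\mapsto wXw^*$ on $\mathcal{E}$ sends these densities to $bhb^*=\rho$ and $bb^*=\sigma$.
Equation \eqref{eqn:K} finishes the proof.
\end{proof}

\end{document}
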